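\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\E}{\bm{\mathcal E}}
\newcommand{\B}{\bm{\mathcal B}}
\newcommand{\Bn}{{\mathcal B}_n}
\newcommand{\n}{{\bf n}}
\newcommand{\K}{{\bf K}}
\newcommand{\dv}{{\rm div}_n}

\begin{document}

\title{The Chiral Magnetic Current from the Wigner Function in Arbitrary Fields and Its Infrared Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a regulator-free formula for the chiral magnetic current of massless fermions. It holds to all orders in spacetime dependent vector and axial potentials and for arbitrary isotropic distributions $f$ and $\bar f$ of particles and antiparticles. The current is an explicit bilinear term plus an absolutely convergent integral over $f+\bar f-1$. For slowly varying fields, with any ratios of frequencies and wave vectors, it tends to $1-\nu$ times the vacuum current plus $\nu$ times the bilinear term, where $\nu=f(0)+\bar f(0)$. The known non-commuting limits of the chiral magnetic effect are special values of this formula. We evaluate the bilinear term in closed form for collinear wave vectors, and we obtain the static triangle kernel at all wave vectors.
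\end{abstract}

\maketitle

\section{Introduction}

An imbalance between right- and left-handed fermions drives an electric current along a magnetic field \cite{KMW,FKW}. For a constant axial chemical potential $\mu_5$, this chiral magnetic effect (CME) is usually written as
\begin{equation}
{\bf J}=\frac{e^2}{2\pi^2}\mu_5{\bf B}.
\label{cme}
\end{equation}
In a heavy ion collision $\mu_5$ and ${\bf B}$ both vary in space and time, on scales that need not be widely separated, and the quarks need not be thermal. The Wigner function \cite{Vasak,Gao} is designed for such situations.

Wu, Hou and Ren \cite{WHR} showed that the current extracted from the usual Wigner function is neither conserved nor consistent when the axial potential varies. They repaired it, at first order in each potential, with Pauli-Villars (PV) regulators. They also found that a constant $\mu_5$ is a singular limit. The full magnitude of (\ref{cme}) results if $\mu_5$ is made homogeneous first. If it is made static first, the current is multiplied by $1-2f(0)$, where $f$ is the distribution function.

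Several other special cases are known. The response to a varying magnetic field at constant $\mu_5$ was computed in \cite{KW,HLR} and matched to chiral kinetic theory \cite{SY,StY} in \cite{SY}. Horv\'ath {\it et al.} \cite{Horvath} obtained the thermal response to an arbitrary $\mu_5$ in a constant magnetic field. Feng {\it et al.} \cite{Feng} showed that the two orders of limits still differ in an interacting thermal system. Corian\`o {\it et al.} \cite{Coriano} classified the form factors of the triangle at finite density and found no density dependence for on-shell photons. These results do not tell us what the slowly varying current is when both fields vary on comparable scales.

Here we answer this question for all such fields, to all orders in their amplitudes. We prove that
\begin{equation}
J^\mu=J^\mu_\infty+\int_0^\infty d\epsilon\,\big[f(\epsilon)+\bar f(\epsilon)-1\big]\,{\cal D}^\mu(\epsilon),
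\qquad {\cal D}^\mu(\epsilon)=O(\epsilon^{-3}),
\label{main}
\end{equation}
where neither $J_\infty$ nor ${\cal D}$ depends on the state, and $J_\infty$ is an explicit bilinear functional of the potentials. It follows that for slowly varying fields
\begin{equation}
J^\mu\;\longrightarrow\;(1-\nu)\,J^\mu_{\rm vac}+\nu\,J^\mu_\infty,\qquad \nu=f(0)+\bar f(0),
\label{IR}
\end{equation}
with $J_{\rm vac}$ the current of the initial vacuum. The factor found in \cite{WHR} is the value of (\ref{IR}) in one corner of momentum space.

We use point splitting \cite{Schwinger}, the forward scattering representation of the medium \cite{Barton,FT} and geometrical optics \cite{Lax}. Three earlier observations are related to (\ref{IR}). Gelis \cite{Gelis} showed that the zero momentum limit of the thermal $\pi^0\gamma\gamma$ triangle depends on the path taken. Brandt, Frenkel and Taylor \cite{BFT} argued that the four-photon amplitude has a finite high temperature limit. Gao, Liang and Wang \cite{GLW} discussed how $f(0)+\bar f(0)$ and the Dirac sea enter the divergence of the axial current. Equation (\ref{IR}) determines how they enter the current itself.

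Section II treats the ultraviolet limit of the Wigner function and proves (\ref{main}). Section III derives (\ref{IR}) and evaluates it, and Section IV concludes. Two appendices contain the angular integrals. From now on $e=1$, $q^2=\omega^2-{\bf k}^2$, a dot denotes $\partial_t$, and $\langle\cdots\rangle$ is the average over a unit vector $\n$.

\section{The ultraviolet limit of the Wigner function}

A massless Dirac field in the potentials $A$ and $A_5=(-\mu_5,{\bf A}_5)$ splits into two Weyl fields of chirality $\chi=\pm1$, which obey
\begin{equation}
i\partial_t\psi=\big[\chi\bm\sigma\cdot(-i\nabla-{\bf a})+\phi\big]\psi,\qquad a=(\phi,{\bf a})=A+\chi A_5 .
\label{weyl}
\end{equation}
We write $\sigma^\mu=(1,\chi\bm\sigma)$. The field strengths of $a$ are $\E,\B$, and those of $A$ are ${\bf E},{\bf B}$.

We assume that the potentials are smooth, and that they and each of their derivatives are $O(e^{\gamma t})$ toward the past, uniformly in ${\bf x}$, for some $\gamma>0$. This includes pulses and adiabatically switched plane waves. The amplitudes need not be small. In the remote past both chiralities have the distributions $f(|{\bf p}|)$ and $\bar f(|{\bf p}|)$, with values in $[0,1]$ and finite particle density.

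For real $\epsilon$, let $\psi_{\epsilon\n}$ be the solution that tends to $u\,e^{-i\epsilon(t-\n\cdot{\bf x})}$ in the past, where $\chi\bm\sigma\cdot\n\,u=u$ and $u^\dagger u=1$. These modes are complete with the measure $\epsilon^2d\epsilon\,d\Omega/(2\pi)^3$. Their occupation is $F(\epsilon)=f(\epsilon)$ for $\epsilon>0$ and $F(\epsilon)=1-\bar f(-\epsilon)$ for $\epsilon<0$.

We split the points in time, $x_\pm=(t\pm\tau/2,{\bf x})$, order the operators symmetrically, and include $A_5$ in the gauge link as suggested in \cite{WHR}. The momentum integral of the Wigner function then becomes
\begin{equation}
j^\mu_\chi[a]=\frac1{2\pi^2}\int_{-\infty}^\infty\epsilon^2d\epsilon\,\big[F(\epsilon)-\tfrac12\big]e^{i\epsilon\tau}\langle\Gamma^\mu\rangle,
\qquad
e^{i\epsilon\tau}\Gamma^\mu=\psi_{\epsilon\n}^\dagger(x_+)\sigma^\mu\psi_{\epsilon\n}(x_-)\,e^{-i\int_{t_-}^{t_+}\phi\,dt'} ,
\label{split}
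\end{equation}
where the $\epsilon$ integral is a Fourier transform in the sense of distributions.

The chiral magnetic current is the part of the electric current that is odd in $A$ and odd in $A_5$. It contains the axial-vector-vector triangle and all higher loops with the same symmetry. Projecting (\ref{split}) on this part and adding the Bardeen-Zumino current \cite{BZ}, we define
\begin{equation}
J={\cal J}[A+A_5]-{\cal J}[A-A_5]+J_{\rm BZ},\qquad
{\cal J}[a]=\lim_{\tau\to0}\frac14\sum_{\chi,\eta=\pm1}\chi\,j_\chi[\eta a],
\label{def}
\end{equation}
\begin{equation}
J^\mu_{\rm BZ}=\frac1{2\pi^2}\big({\bf A}_5\cdot{\bf B},\;-\mu_5{\bf B}+{\bf E}\times{\bf A}_5\big).
\end{equation}
We shall show that the limit exists, and that $J$ is conserved and agrees with the PV current.

\bigskip\noindent{\it 1. The modes at high energy}

Let $v=(1,\n)$, $\bar v=(1,-\n)$, $\partial_\parallel=\n\cdot\nabla$ and $\partial_\pm=\partial_t\pm\partial_\parallel$. We write ${\bf X}\wedge{\bf Y}=\n\cdot({\bf X}\times{\bf Y})$ and $\Bn=\n\cdot\B$, and $\perp$ denotes the part orthogonal to $\n$. The inverse of $\partial_+$ is the integral along the past light ray,
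\begin{equation}
IX(t,{\bf x})=\int_0^\infty dr\,X(t-r,{\bf x}-r\n).
\end{equation}
With ${\bf L}=\E_\perp+\n\times\B$, define
\begin{equation}
w=I(\n\cdot\E),\qquad \K=I{\bf L},\qquad \beta=I\Bn,\qquad \rho=-I\nabla\cdot\K .
\end{equation}
Here $w$ is the energy and $\K$ the transverse momentum gained along the ray.

Since $\Gamma^\mu$ is gauge invariant, we may impose $\phi=\n\cdot{\bf a}$ separately for each $\n$. Then $\phi=-w$, ${\bf a}=-\K-\n w$ and $\nabla\wedge\K=-\Bn$. Take $\n$ along $z$ and represent a transverse vector by $X=X_x+i\chi X_y$, with $\partial=\partial_x+i\chi\partial_y$. In this notation $\bar XY={\bf X}\cdot{\bf Y}+i\chi{\bf X}\wedge{\bf Y}$, and $-iX$ represents $-\chi\n\times{\bf X}$.

Write the mode as $e^{-i\epsilon(t-z)+Z}$ times the spinor $(1,\zeta)$ for $\chi=1$, or $(-\zeta,1)$ for $\chi=-1$. Equation (\ref{weyl}) becomes
\begin{equation}
i\partial_+Z=(\bar K-i\bar\partial)\zeta-i\zeta\,\bar\partial Z,\qquad
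(2\epsilon+2w+i\partial_-)\zeta+i\zeta\,\partial_-Z=K-i\partial Z .
\label{riccati}
\end{equation}
These equations determine series $Z=R+iS=\sum_{k\ge1}Z_k\epsilon^{-k}$ and $\zeta=\sum_{k\ge1}\zeta_k\epsilon^{-k}$ whose coefficients vanish in the past. Each coefficient is a polynomial in the fields, formed with derivatives and with $I$.

The series are asymptotic to the exact modes by the standard argument of \cite{Lax}. Truncating the spinor amplitude at order $\epsilon^{-m}$ leaves a source of that order in (\ref{weyl}). The source decays exponentially in the past, while the volume of the backward light cone grows only polynomially. The energy inequality on this cone therefore bounds the local Sobolev norm of order $s$ of the error by $O(|\epsilon|^{s-m})$. Since $m$ is arbitrary, the expansion holds for $\epsilon\to\pm\infty$ together with all its derivatives, uniformly in $\n$ and locally uniformly in $x$. The same inequality shows that the modes are bounded for bounded $\epsilon$.

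The first order of (\ref{riccati}) gives
\begin{equation}
\bm\zeta_1=\tfrac12\K,\qquad R_1=\tfrac12\rho,\qquad S_1=\tfrac12\chi\beta-\tfrac12I\K^2 .
\end{equation}
The second order reads
\begin{align}
2\bm\zeta_2&=\nabla_\perp S_1-\chi\n\times\nabla R_1-w\K-\tfrac12\chi\n\times\partial_-\K,\nonumber\\
-\partial_+S_2&=\K\cdot\bm\zeta_2+\chi\nabla\wedge\bm\zeta_2+\tfrac12\K\cdot\nabla S_1-\tfrac12\chi\K\wedge\nabla R_1,\\
\partial_+R_2&=\chi\K\wedge\bm\zeta_2-\nabla\cdot\bm\zeta_2-\tfrac12\chi\K\wedge\nabla S_1-\tfrac12\K\cdot\nabla R_1 .\nonumber
\end{align}
Thus $\bm\zeta_2={\bf h}+\chi{\bf g}$, and the parts of $R_2$ and $S_2$ odd in $\chi$ are $\frac14\chi\Box I\beta$ and $-\chi I\Sigma$. Here $\Box=\partial_t^2-\nabla^2$ and
\begin{align}
{\bf h}&=-\tfrac14\nabla_\perp I\K^2-\tfrac12w\K,\qquad
{\bf g}=\tfrac14\big(\nabla_\perp\beta-\n\times\nabla\rho-\n\times\partial_-\K\big),\nonumber\\
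\Sigma&=\tfrac12\K\cdot\nabla\beta+\tfrac14\K\wedge(\partial_-\K+2\nabla w)+\tfrac12w\Bn .
\end{align}

In terms of these amplitudes the bilinear in (\ref{split}) is
\begin{equation}
\Gamma=e^{R_++R_-+i\int_{t_-}^{t_+}(w-\dot S)dt'}
\big[v+\bar v\,\zeta_+^*\zeta_-+\bm\zeta_++\bm\zeta_-+i\chi\n\times(\bm\zeta_+-\bm\zeta_-)\big],
\end{equation}
where the subscripts refer to $x_\pm$ and a three-vector stands for a four-vector with no time component. Its part odd in $\chi$ is $\chi(\Gamma_1/\epsilon+\Gamma_2/\epsilon^2+\cdots)$, with
\begin{equation}
\Gamma_1=(i\tau-\tau^2w)\Theta+O(\tau^3),\qquad \Gamma_2=\Pi+i\tau(Y+w\Theta)+O(\tau^2),
\label{Gamma12}
\end{equation}
\begin{align}
\Theta&=\tfrac12\big(\n\times\dot\K-\dot\beta v\big),\qquad \Pi=\tfrac12v\,\Box I\beta+2{\bf g},\nonumber\\
Y&=w\Pi+(\rho-w)\Theta-\tfrac12\dot\beta\K+v\,\partial_tI\Sigma-\tfrac14\bar v\,\K\wedge\dot\K+\n\times\dot{\bf h}.
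\label{Y}
\end{align}
The functions $\Theta$ and $\Pi$ are linear in the fields, and $Y$ is quadratic.

\bigskip\noindent{\it 2. The coincidence limit}

Let ${\cal A}(\epsilon,\tau)$ be the result of applying the projection in (\ref{def}) to $\epsilon^2\langle\Gamma\rangle/2\pi^2$. The projection keeps the terms odd in $\chi$ and even in $a$. By (\ref{Gamma12}),
\begin{equation}
{\cal A}=\epsilon{\cal A}_1(\tau)+{\cal A}_0(\tau)+\frac{{\cal A}_{-1}(\tau)}{\epsilon}+O(\epsilon^{-2}),
\label{Aexp}
\end{equation}
\begin{equation}
2\pi^2{\cal A}_1=-\tau^2\langle w\Theta\rangle+O(\tau^3),\qquad
2\pi^2{\cal A}_0=i\tau\langle Y+w\Theta\rangle+O(\tau^2).
\label{A10}
\end{equation}
Define $D(\epsilon)={\cal A}(\epsilon,0)$. Charge conjugation, $\psi\to\sigma_2\psi^*$, reverses the signs of $\chi$, $a$ and $\epsilon$ and preserves the current of a mode. Hence $D$ is odd in $\epsilon$, and
\begin{equation}
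D(\epsilon)=D_1/\epsilon+O(\epsilon^{-3}),\qquad D_1={\cal A}_{-1}(0).
\end{equation}
The modes also obey a scaling law. For $a_\lambda(x)=\lambda a(\lambda x)$,
\begin{equation}
D[a_\lambda](\epsilon;x/\lambda)=\lambda^2D[a](\epsilon/\lambda;x).
\label{scale}
\end{equation}

The key step is to show that $D_1=0$ to all orders in $a$. Consider $C(\tau)=\int d\epsilon\,e^{i\epsilon\tau}{\cal A}$. The polynomial terms of (\ref{Aexp}) do not contribute at $\tau\neq0$, and $D$ is odd, so $C(\tau)\to i\pi D_1$ as $\tau\to0^+$. By completeness, $C$ is formed from the link and the kernel of the evolution operator between $x_-$ and $x_+$. It is gauge invariant, and by finite propagation speed it depends only on the potential in the causal diamond of these two points. Therefore $D_1(x)$ depends only on the field strengths in an arbitrarily small neighborhood of $x$.

Take $x=0$ and let $\tilde a(y)=O(|y|)$ be the potential in the Fock-Schwinger gauge. Choose a smooth function $\vartheta$ of compact support that equals one near the origin, and set $a^{(r)}(y)=r\vartheta(y)\tilde a(ry)$. Locality and (\ref{scale}) give $D_1[a^{(r)}]=r^3D_1[a]$. On the other hand, $a^{(r)}$ has fixed support and is $O(r^2)$ with all its derivatives. Since $D_1$ is an even polynomial in the fields without a constant term, $D_1[a^{(r)}]=O(r^4)$. Letting $r\to0$ gives $D_1[a]=0$.

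We can now let $\tau\to0$ in $\int d\epsilon\,(F-\frac12)e^{i\epsilon\tau}{\cal A}$. Because ${\cal A}_{-1}(\tau)=O(\tau)$, the $1/\epsilon$ tail contributes only $O(\tau\ln|\tau|)$. The rest of ${\cal A}-\epsilon{\cal A}_1-{\cal A}_0$ is bounded by a multiple of $(1+\epsilon^2)^{-1}$, and it gives $\int(F-\frac12)D\,d\epsilon$ by dominated convergence.

In the two polynomial terms we write $F-\frac12$ as $-\frac12{\rm sgn}\,\epsilon$ plus the medium part. The medium part drops out because ${\cal A}_1$ and ${\cal A}_0$ vanish at $\tau=0$. For the other part we use
\begin{equation}
-\frac12\int d\epsilon\,{\rm sgn}(\epsilon)\,e^{i\epsilon\tau}=-\frac i\tau,\qquad
-\frac12\int d\epsilon\,|\epsilon|\,e^{i\epsilon\tau}=\frac1{\tau^2}.
\end{equation}
The terms $\langle w\Theta\rangle$ in (\ref{A10}) cancel, and we obtain
\begin{equation}
{\cal J}^\mu={\cal J}_\infty^\mu+\int_0^\infty d\epsilon\,(f+\bar f-1)D^\mu(\epsilon),\qquad
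{\cal J}^\mu_\infty=\frac{\langle Y^\mu\rangle}{2\pi^2},\qquad D^\mu=O(\epsilon^{-3}).
\label{calJ}
\end{equation}
This proves (\ref{main}), with
\begin{equation}
J_\infty={\cal J}_\infty[A+A_5]-{\cal J}_\infty[A-A_5]+J_{\rm BZ},\qquad {\cal D}=D[A+A_5]-D[A-A_5].
\label{Jinf}
\end{equation}
Since $Y$ is quadratic in $a$, the current $J_\infty$ is exactly bilinear in $A$ and $A_5$.

\bigskip\noindent{\it 3. Conservation and consistency}

Equation (\ref{weyl}) implies $\partial_\mu\Gamma^\mu=i\bm\Gamma\cdot\int_{t_-}^{t_+}\E\,dt'$, as is seen most quickly in the gauge $\phi=0$. At $\tau=0$ this gives $\partial_\mu D^\mu=0$. Inserting (\ref{Gamma12}) gives $\partial_\mu(w\Theta^\mu)=\E\cdot\bm\Theta$ and $\partial_\mu(Y^\mu+w\Theta^\mu)=\E\cdot\bm\Pi$. Appendix A shows that $\langle\bm\Pi-\bm\Theta\rangle=\B/2$, so
\begin{equation}
\partial_\mu{\cal J}^\mu=\partial_\mu{\cal J}_\infty^\mu=\frac{\E\cdot\B}{4\pi^2}.
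\end{equation}
The anomaly thus resides entirely in the explicit term. In (\ref{def}) it produces $({\bf E}\cdot{\bf B}_5+{\bf E}_5\cdot{\bf B})/2\pi^2$, with ${\bf E}_5,{\bf B}_5$ the field strengths of $A_5$. This is cancelled by $\partial_\mu J_{\rm BZ}^\mu$, so $J$ is conserved.

Order by order in the potentials, two regularizations of a one-loop current differ by a local polynomial of dimension at most three. A gauge invariant polynomial of this kind that is odd in $A$ and in $A_5$ is a constant tensor contracted with $A_5$ and the field strength of $A$. At a point where $A_5=0$ its divergence is the same tensor contracted with $\partial A_5$ and the field strength, both of which are arbitrary. It is therefore conserved only if it vanishes. Hence (\ref{def}) coincides with the PV current of \cite{WHR}, and in particular it is consistent.

\section{Chiral magnetic current of slowly varying fields}

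Replace $A$ and $A_5$ by $\lambda A(\lambda x)$ and $\lambda A_5(\lambda x)$, keeping the distributions fixed. As $\lambda\to0$ the fields vary over a growing distance $l\propto1/\lambda$. The products $\mu_5l$ and $Bl^2$ stay fixed and may be large. From (\ref{main}) and (\ref{scale}), the current $J_\lambda$ of the rescaled fields satisfies
\begin{equation}
\lambda^{-3}J_\lambda(x/\lambda)=J_\infty(x)+\int_0^\infty d\epsilon\,\big[f(\lambda\epsilon)+\bar f(\lambda\epsilon)-1\big]{\cal D}(\epsilon;x).
\label{Jlambda}
\end{equation}
Setting $f=\bar f=0$ in (\ref{main}) gives the sum rule $\int_0^\infty{\cal D}\,d\epsilon=J_\infty-J_{\rm vac}$. If $f+\bar f$ is continuous at the origin, dominated convergence yields
\begin{equation}
\lim_{\lambda\to0}\lambda^{-3}J_\lambda(x/\lambda)=(1-\nu)J_{\rm vac}(x)+\nu J_\infty(x),
\label{limit}
\end{equation}
which is the precise form of (\ref{IR}). If $|f(\epsilon)+\bar f(\epsilon)-\nu|\le b\epsilon$, the error in each component is at most $\lambda b\int_0^\infty\epsilon|{\cal D}^\mu|d\epsilon$, which is finite.

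A Fermi-Dirac distribution has $\nu=1$ at any temperature and chemical potential, unless both vanish. The vacuum current then cancels completely, along with all terms beyond the triangle.

The estimates of Section II also hold for derivatives with respect to the amplitudes of the potentials. Thus (\ref{limit}) holds at each order of the weak field expansion. In particular, it gives the limit of the retarded triangle kernel along every ray $(\lambda q_1,\lambda q_2)$ with ${\rm Im}\,\omega_{1,2}>0$. Here $q_1$ is the momentum of $A$, $q_2$ is that of $A_5$, and $q=q_1+q_2$. Real frequencies below are boundary values of this limit.

\bigskip\noindent{\it 1. The two currents}

Integrations by parts on the sphere, given in Appendix A, simplify (\ref{Y}). With $\nabla_n$ the gradient on the sphere,
\begin{equation}
{\cal J}_\infty^0=\frac{\langle N\rangle}{2\pi^2},\qquad
\bm{\mathcal J}_\infty=\frac1{2\pi^2}\Big[\big\langle\n N+\tfrac12w(\n\Bn+\E\times\n)\big\rangle+\nabla\times\langle\n M\rangle\Big],
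\label{kin}
\end{equation}
\begin{align}
N&=w(\Bn-\dot\beta)+\tfrac12I\big[\partial_t(w\Bn)+\E\wedge\nabla w+{\bf L}\cdot\nabla_n\dot\beta-\nabla\Bn\cdot\nabla_nw\big],\nonumber\\
M&=\tfrac14w^2-\tfrac12I({\bf L}\cdot\nabla_nw).
\label{NM}
\end{align}
The anomalous velocity and the magnetization current of chiral kinetic theory \cite{SY,StY} can be recognized in (\ref{kin}), although no kinetic equation was assumed. In momentum space $I=i/(\omega-\n\cdot{\bf k})$, so the kernel of $J_\infty$ at arbitrary momenta is one solid angle integral of a rational function.

At bilinear order $J_{\rm vac}$ is Rosenberg's amplitude \cite{Rosenberg}; see also Eqs.~(4.7)--(4.11) of \cite{HLR}. For ${\bf A}_5=0$ it can be written as
\begin{equation}
{\bf J}_{\rm vac}=-\frac1{\pi^2}\Big\{G_2\big[\ddot\mu_5{\bf B}+\nabla\dot\mu_5\times{\bf E}\big]
+G_1\nabla\times\big[\mu_5(\nabla\times{\bf B}-\dot{\bf E})\big]
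+G\big[\partial_t^2+\nabla\times\nabla\times\big](\mu_5{\bf B})\Big\},
\label{vac}
\end{equation}
\begin{equation}
(G_2,G_1,G)=\int d\alpha_1d\alpha_2\,\frac{(\alpha_1\alpha_2,\,\alpha_1\alpha_3,\,\alpha_2\alpha_3)}{\Delta},\qquad
\Delta=-\alpha_1\alpha_2q_2^2-\alpha_1\alpha_3q_1^2-\alpha_2\alpha_3q^2 .
\label{G}
\end{equation}
The integral runs over $\alpha_i\ge0$ with $\alpha_1+\alpha_2+\alpha_3=1$, and it is continued from imaginary frequencies. Equations (\ref{limit})--(\ref{G}) determine the infrared limit of the CME kernel in every direction.

\bigskip\noindent{\it 2. The orders of limits}

Let the two wave vectors lie along one axis, with components $k_1$ and $k_2$ and sum $k$, and let ${\bf A}_5=0$. The current is then parallel to ${\bf B}$, and we write
\begin{equation}
{\bf J}=-\frac{\xi}{2\pi^2}\mu_5{\bf B},\qquad \xi=(1-\nu)\xi_{\rm vac}+\nu\,\xi_\infty .
\end{equation}
The sign relative to (\ref{cme}) is that of the consistent current, as in \cite{Horvath,Feng}. Define $d=\omega_1k_2-\omega_2k_1$ and the Landau function
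\begin{equation}
\ell=\frac{\omega}{2k}\ln\frac{\omega+k}{\omega-k},
\end{equation}
with $\ell_1$ and $\ell_2$ defined likewise. The integral (\ref{kin}) is evaluated in Appendix B and gives
\begin{equation}
\xi_\infty=\frac{k+k_1}{2k_1}+\frac{k_2}{2k_1d^2}
\Big[q^2\,q_1\!\cdot\!(q+q_1)\,(\ell-\ell_2)-q_1^2\,q\!\cdot\!(q+q_1)\,(\ell_1-\ell_2)\Big].
\label{closed}
\end{equation}
From (\ref{vac}), $\xi_{\rm vac}=2(\omega_2d\,G_2-kq_1^2G_1)/k_1-2q^2G$. Both frequencies and both wave numbers are arbitrary here. Earlier results appear on the boundaries, and they provide independent checks.

(a) For a homogeneous $\mu_5$, that is $k_2=0$, we have $\xi=1$ in every state. This is the first limit of \cite{WHR}.

(b) For $\omega_2=0$ followed by $k_2\to0$,
\begin{equation}
\xi=1-\nu\big(1-\omega^2/k^2\big)(1-\ell).
\end{equation}
A static magnetic field gives $\xi=1-\nu$, which is the second limit of \cite{WHR}. At $\nu=1$ the second term is the response function of \cite{SY}. A homogeneous magnetic field gives $\xi=1-\nu/3$, which is the value $2/3$ of \cite{HLR} at $\nu=1$.

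(c) For $\omega_1=0$ followed by $k_1\to0$,
\begin{equation}
\xi=1+\frac{k^2}{2q^2}+\frac\nu2(\ell-1).
\end{equation}
At $\nu=0$ and $\nu=1$ this reproduces the zero and infinite temperature limits of the transverse response in \cite{Horvath}. Its static value is $(1-\nu)/2$, half of that in (b). Away from $\nu=1$, the static current therefore depends on which of the two fields has the longer wavelength.

(d) For counter-propagating real photons, $\omega_1=k_1$ and $\omega=-k$, both $\xi_\infty$ and $\xi_{\rm vac}$ equal $(k+k_1)/2k_1$. The state drops out, in agreement with \cite{Coriano}.

Now let both frequencies vanish at a fixed ratio. Then $k\ell\simeq-\frac{i\pi}2\omega\,{\rm sgn}\,k+\omega^2/k$, and (\ref{closed}) gives $\xi_\infty\to0$ if $k_1k_2>0$. For exactly antiparallel wave vectors the imaginary terms do not cancel in general, and $\xi_\infty$ grows as the inverse frequency.

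This singularity is confined to collinear kinematics. For other wave vectors, the terms of (\ref{kin}) that survive at zero frequency give $\bm{\mathcal J}_\infty=-\phi\B/4\pi^2$, which cancels $J_{\rm BZ}$ in (\ref{Jinf}). Every other term has a factor of frequency and contains at most two distinct denominators $\omega_i-\n\cdot{\bf k}_i$. These are independent coordinates on the sphere near their common zeros, so the angular integral stays finite and the term vanishes. The static limit of (\ref{limit}) is then $(1-\nu){\bf J}_{\rm vac}$.

\bigskip\noindent{\it 3. Strictly static fields}

The frequencies can also be set to zero from the start. We then take the stationary state in which the eigenstates of the full Hamiltonian have occupation $F$. At bilinear order, with ${\bf A}_5=0$, its current can be found at all wave vectors.

For a Fermi-Dirac distribution the Matsubara rules apply. After Feynman parameters are introduced, the two vector Ward identities fix the kernel in terms of its terms cubic in the external wave vectors, just as in the vacuum \cite{Rosenberg}. These terms are convergent and have no loop momentum in the numerator. The medium therefore only replaces $1/\Delta=32\pi^2\int d^4p\,(2\pi)^{-4}(p^2+\Delta)^{-3}$ in (\ref{G}) by the corresponding thermal sum,
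\begin{equation}
\Phi(\Delta)=\int_0^\infty dp\left[\frac{1-f(\epsilon)-\bar f(\epsilon)}{\epsilon^3}+\frac{f'(\epsilon)+\bar f'(\epsilon)}{\epsilon^2}\right],\qquad \epsilon=\sqrt{p^2+\Delta}.
\label{Phi}
\end{equation}
The current of the stationary state is the integral of $F$ against a spectral density that does not depend on $F$. Fermi-Dirac functions of all chemical potentials determine this density. Thus (\ref{vac}), with $1/\Delta$ replaced by $\Phi(\Delta)$, is the static current for any smooth distributions with bounded derivatives.

Substituting $p=\sqrt\Delta\,y$ shows that $\Delta\Phi(\Delta)=1-\nu+O(\sqrt\Delta)$. The long wavelength limit is again $(1-\nu){\bf J}_{\rm vac}$, for every shape of the triangle of wave vectors.

\section{Concluding remarks}

We have taken the coincidence limit of the Wigner function without regulator fields and without expanding in the potentials. The chiral magnetic current has the form (\ref{main}), in which the anomaly is carried by an explicit bilinear term and the state enters through a convergent integral. One consequence is the bound $|J^\mu-J^\mu_\infty|\le\int_0^\infty|{\cal D}^\mu|d\epsilon$, which holds however hot or dense the initial state is.

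For slowly varying fields the state matters only through $\nu=f(0)+\bar f(0)$. The ambiguous orders of limits are then replaced by one function of the ratios of the momenta, given in closed form by (\ref{closed}) for its medium part in the collinear case. When $\nu=1$, the light ray integrals (\ref{kin}) give the whole limiting current at any amplitude. When $\nu\neq1$, a fraction $1-\nu$ of the vacuum current survives, even at wavelengths far longer than any scale set by the distribution.

The derivation assumes massless fermions without collisions, and an isotropic initial distribution that is the same for both chiralities. In a real plasma it therefore applies on times shorter than the collision time. We have not evaluated $J_{\rm vac}$ beyond the triangle. Anisotropic distributions would require the next order of (\ref{riccati}) before the angular average is taken.

\appendix

\section{Integration by parts on the sphere}

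From $\phi=-w$ and ${\bf a}=-\K-\n w$ we have
\begin{equation}
\E=\dot\K+\nabla_\perp w+\n\,\partial_+w,\qquad \B_\perp=\n\times(\nabla w-\partial_\parallel\K),\qquad
\nabla\times\K=-\n\Bn+\n\times\partial_\parallel\K .
\end{equation}
Let $\dv$ be the divergence on the sphere. The commutator $[\nabla_n,\partial_+]=\nabla_\perp$, together with $\dv{\bf L}=-2\n\cdot\E$ and $\nabla\cdot\B=0$, gives
\begin{equation}
\partial_+\nabla_nw=\dot\K,\quad \partial_+\nabla_n\beta=\B_\perp-\nabla_\perp\beta,\quad
\dv\K=\rho-2w,\quad \dv\nabla_\perp\beta=\Box I\beta+\dot\beta-2\Bn .
\label{ids}
\end{equation}
Any tangent field ${\bf V}$ obeys $\langle\dv{\bf V}\rangle=0$ and $\langle\n\,\dv{\bf V}\rangle=-\langle{\bf V}\rangle$.

For the anomaly we need the average of
\begin{equation}
2(\bm\Pi-\bm\Theta)=\n(\Box I\beta+\dot\beta)+\nabla_\perp\beta-\n\times\nabla\rho-\n\times(2\dot\K-\partial_\parallel\K).
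\end{equation}
By (\ref{ids}) the terms with $\beta$ average to $2\langle\n\Bn\rangle$, and
\begin{equation}
-\langle\n\times\nabla\rho\rangle=\nabla\times\langle2\n w-\K\rangle=\langle\n\Bn-2\n\times\nabla w-\n\times\partial_\parallel\K\rangle .
\end{equation}
The total is $3\langle\n\Bn\rangle-2\langle\n\times\E\rangle=\B$, as required.

For the density in (\ref{kin}) we use ${\bf L}=\partial_+\K$ and $\Bn=\partial_+\beta$ to integrate by parts along the ray. The identities needed are
\begin{align}
I\big[{\bf L}\cdot\nabla_n\dot\beta-\nabla\Bn\cdot\nabla_nw\big]&=\K\cdot\nabla_n\dot\beta-\nabla\beta\cdot\nabla_nw+\partial_tI(\K\cdot\nabla\beta)-I(\K\cdot\dot\B),\nonumber\\
\E\wedge\nabla w-\K\cdot\dot\B&=\partial_t(\K\wedge\nabla w)-\K\wedge\partial_\parallel\dot\K,\\
-2I(\K\wedge\partial_\parallel\dot\K)&=\partial_tI(\K\wedge\partial_-\K)-\K\wedge\dot\K .\nonumber
\end{align}
They turn (\ref{NM}) into
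\begin{equation}
N=w(\Bn-\dot\beta)+\tfrac12\big(\K\cdot\nabla_n\dot\beta-\nabla\beta\cdot\nabla_nw\big)+\partial_tI\Sigma-\tfrac14\K\wedge\dot\K .
\end{equation}
Comparison with (\ref{Y}) and (\ref{ids}) shows that $N-Y^0=\dv{\bf V}$, where ${\bf V}=\frac12(\dot\beta\K-w\nabla_\perp\beta)$. Hence $\langle Y^0\rangle=\langle N\rangle$.

For the spatial components, $\langle\n Y^0\rangle=\langle\n N+{\bf V}\rangle$, and so
\begin{equation}
2\langle{\bf Y}-\n N\rangle=\Big\langle\n\,\K\wedge\dot\K+\n\times\big[(\rho-w)\dot\K-w\nabla\rho-w\partial_-\K-\partial_t(w\K)-\tfrac12\nabla\partial_tI\K^2\big]\Big\rangle .
\label{Yrest}
\end{equation}
Also $M=\frac14w^2+\frac14\partial_tI\K^2-\frac12\K\cdot\nabla_nw$, which gives
\begin{equation}
2\langle\n M\rangle=\big\langle\n\big(\tfrac12w^2+\tfrac12\partial_tI\K^2+w\,\dv\K\big)+w\K\big\rangle .
\end{equation}
Subtracting $\langle w(\n\Bn+\E\times\n)\rangle+2\nabla\times\langle\n M\rangle$ from (\ref{Yrest}) leaves
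\begin{equation}
\big\langle\n\,\K\wedge\E-(\n\cdot\E)\,\n\times\K+\n\times\E\,\dv\K\big\rangle
=\langle\K+\n\,\dv\K\rangle\times\E=0 .
\end{equation}
This proves (\ref{kin}).

\section{The collinear integral}

Take ${\bf a}=a_1\hat{\bf x}\,e^{-i\omega_1t+ik_1z}$ and $\phi=\phi_2e^{-i\omega_2t+ik_2z}$. Let $c=n_z$, $s_j=\omega_j-k_jc$ and $s=s_1+s_2$. Omitting the exponentials,
\begin{equation}
w=-\frac{\omega_1a_1n_x}{s_1}+\frac{\phi_2k_2c}{s_2},\qquad \Bn=ik_1a_1n_y,\qquad \beta=-\frac{k_1a_1n_y}{s_1}.
\end{equation}
On the mixed terms $I=i/s$. We use $\hat{\bf z}\cdot\nabla_n[n_yh(c)]=n_y[(1-c^2)h'-ch]$, and the same with $n_x$, and average over the azimuth. The mixed term of (\ref{kin}) then points along $y$ and equals $ia_1\phi_2k_2W/8\pi^2$, where
\begin{equation}
W=\frac12\int_{-1}^1dc\left[(1-c^2)P-\frac{2\omega_1c^2}{s_2}\right],
\end{equation}
\begin{equation}
P=\frac{\omega_1}{s_1}+\frac{k_1c}{s_2}-\frac{(2k_1^2c+k\omega_1)c}{s_1s_2}
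+\frac1s\left[\frac{(\omega k_1+\omega_1k_2)c}{s_2}+\frac{(k+k_1)\omega_1(k_1-\omega_1c)}{s_1^2}+\frac{\omega_2U(c)}{s_2^2}\right],
\end{equation}
and $U(c)=k_1^2(1-c^2)+k(k_1-\omega_1c)$.

Expand the integrand of $W$ in partial fractions. Its simple poles are $C\omega/s+C_1\omega_1/s_1-(C+C_1)\omega_2/s_2$, with
\begin{equation}
C=\frac{q^2\,q_1\cdot(q+q_1)}{d^2},\qquad C_1=-\frac{q_1^2\,q\cdot(q+q_1)}{d^2},
\end{equation}
and $\langle\omega/s\rangle=\ell$. With $z_j=\omega_j/k_j$, the double poles contribute $[(k+k_1)\omega_1(1-z_1^2)-z_2U(z_2)]/d$, and the polynomial part contributes one minus this quantity. Therefore
\begin{equation}
W=1+C(\ell-\ell_2)+C_1(\ell_1-\ell_2).
\end{equation}
By (\ref{Jinf}), ${\bf J}_\infty$ is twice the mixed term, with $\phi_2=-\mu_5$ and $B=ik_1a_1$, plus ${\bf J}_{\rm BZ}$. Thus $\xi_\infty=1+k_2W/2k_1$, which is (\ref{closed}).

\end{document}
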